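# Exact correlated sampling in diffusion Monte Carlo: a space warp with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy differences in diffusion Monte Carlo are affordable only if calculations at neighboring geometries share their noise. We present a correlated sampling method that is exact for the fixed-node diffusion in continuous time, with a reweighting factor that never exceeds 4. It uses a space warp with memory, in which the displacement of the secondary walker obeys a differential equation along the primary path. We prove that the variance of an energy difference is at most quadratic in the nuclear displacement. Given a spectral gap, the force, including its nodal part, follows from a path of length $T$ with variance $O(1/T)$. The proofs cover periodic Coulomb systems whose nodes move and intersect.

---

Fixed-node diffusion Monte Carlo (DMC) gives accurate total energies, but its forces are much harder to compute. A displacement of the nuclei moves both the Coulomb singularities and the nodes of the trial function, and each motion produces terms of infinite variance in the simplest estimators.

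Filippi and Umrigar [1] obtained potential energy surfaces from a single walk by mapping it to other geometries with a space-warp transformation [2]. The exact reweighting factors fluctuated too strongly, so they replaced them by an approximation. They also stated what an exact scheme would need: bounded factors that leave no bias as the time step $\tau$ goes to zero.

Later work showed that the approximation is biased for poor trial functions and developed exact but costly alternatives [3,4]. Other approaches use common random numbers [5] or a surface formula for the nodal term [6]. The closest result is that of van Rhijn, Filippi, De Palo and Moroni [7], who warp configurations near the nodes to obtain unbiased derivatives of finite variance at fixed $\tau$. They give no bound as $\tau\to0$, and we show below that a nonrigid warp of this instantaneous kind admits no exact weight in that limit. Recent improvements in variational Monte Carlo [8] do not treat the DMC weights.

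In this paper, we construct a scheme with the two properties asked for in Ref. [1] and prove variance bounds directly at $\tau=0$. Steering one diffusion toward another and compensating with a Girsanov weight is a known device [9], also used for sensitivities of chaotic systems with regular coefficients [10]. What is new here is a feedback law that follows moving, possibly singular nodes without locating them, together with its analysis for Coulomb systems.

*Fixed-node diffusion Monte Carlo.* Consider $N$ electrons in a periodic cell, in atomic units. The nuclear positions depend smoothly on a parameter $\lambda$. The real trial function is $\psi_\lambda=D_\lambda e^{J_\lambda}$, with $D_\lambda$ antisymmetric and $J_\lambda$ symmetric in like-spin electrons. Let $H_\lambda=-\frac12\nabla^2+v_\lambda$, with Coulomb potential $v_\lambda$ and Dirichlet conditions on the nodes. Its lowest eigenvalue is the fixed-node energy $E_\lambda$.

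Unlabeled quantities refer to the primary geometry $\lambda=0$, where $\int\psi^2=1$. The label s refers to a secondary geometry with small $\lambda$. The drift and the local energy are

$$V=A+\nabla J,\qquad E_L=-\frac{\nabla^2D}{2D}-A\cdot\nabla J+U,$$

where $A=\nabla D/D$ and $U=v-\frac12\nabla^2J-\frac12|\nabla J|^2$. Let $q$ be 1 plus the sum of the inverse electron-electron and electron-nucleus distances, and put $g=q+|A|$. We make three assumptions, with a constant $K$.

**(A1)** $D_\lambda(R)$ is smooth in $(\lambda,R)$, and $\int|D|^{-\epsilon}dR\le K$ for some $\epsilon>0$.

**(A2)** $|\nabla^2D_\lambda|\le K(|D_\lambda|+|\nabla D_\lambda|)$ for small $\lambda$, and $|\partial_\lambda D|\le K(|D|+|\nabla D|)$ at $\lambda=0$.

**(A3)** $J_\lambda(R)$ is Lipschitz in $(\lambda,R)$ and smooth away from particle coalescences, and $|U_\lambda|\le Kq_\lambda$. With $\delta^2=\lambda^2+|R'-R|^2$,

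$$|\nabla J_\lambda(R')-\nabla J(R)|\le K\delta\,q(R),\qquad |U_\lambda(R')-U(R)|\le K\delta\,[q(R)^2+q_\lambda(R')^2].$$

Assumption (A2) says that the kinetic local energy diverges no faster than the drift, and that the nodes move with bounded speed. It allows $\nabla D$ to vanish on the nodes. No cusp condition is required. We verify the assumptions for Slater-Jastrow functions at the end.

The primary walk and its weight are

$$dR_t=V(R_t)\,dt+dB_t,\qquad w_T=\exp\Big(-\int_0^TE_L(R_t)\,dt\Big),\tag{1}$$

where $B$ is a Brownian motion and $R_0$ is drawn from $\psi^2$. We write $\|\cdot\|_k$ for $L^k$ norms of random variables, and of functions with respect to $\psi^2dR$. Constants $C$ may change from line to line and do not depend on $\lambda$. Let $\Omega$ be the complement of the nodes and coalescences.

**Lemma 1.** *The walk never leaves $\Omega$ and is stationary and reversible. For $f\in C_c^\infty(\Omega)$,*

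$$\|gf\|_2^2\le C(\|\nabla f\|_2^2+\|f\|_2^2).\tag{2}$$

*Both $\int_0^Tg^2dt$ and $w_T$ have finite moments of all orders. The same holds, uniformly, at secondary geometries.*

*Proof.* Cutting off the constant function where $|D|<\theta$, or within $\theta$ of a coalescence, costs a Dirichlet energy $\int\psi^2|\nabla f|^2$ that vanishes as $\theta\to0$. Thus 1 lies in the closed form domain with zero energy, and the associated reversible diffusion is conservative [11].

Integration by parts gives

$$\int f^2|\nabla D|^2=-\int f^2D\nabla^2D-2\int fD\,\nabla f\cdot\nabla D .$$

By (A2), Young's inequality and the boundedness of $J$, this proves (2) with $|A|$ in place of $g$. The three-dimensional Hardy inequality applied to $Df$ then proves it for $q$.

By (2), $\frac12\|\nabla f\|_2^2-c\|gf\|_2^2\ge-C\|f\|_2^2$ for small $c>0$. The Feynman-Kac formula on smooth subdomains exhausting $\Omega$ gives $\mathbb E\exp(c\int_0^Tg^2dt)\le e^{CT}$. Since $|E_L|\le Cg$, the moment bounds follow. ∎

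The same exhaustion gives the standard importance-sampling identity [12] for a walk started at $R$:

$$\mathbb E_R[w_T]=(e^{-TH}|\psi|)(R)/|\psi(R)|.\tag{3}$$

*Space-warp transformation with memory.* Suppose first that the secondary walker is $\Phi(R_t)$ for a smooth invertible map $\Phi$, as in Refs. [1,7]. An exact weight exists only if every almost sure property of this path also holds for the true secondary walk. The quadratic covariation of $\Phi(R_t)$ has rate $\Phi'\Phi'^{\mathsf T}$, whereas that of the secondary walk is the identity. Hence $\Phi$ must be rigid on every nodal pocket.

Moreover, $\Phi(R_t)$ never touches the image of the primary nodes, whereas the secondary walk hits any hypersurface inside its pocket with positive probability. A rigid map, including the identity, therefore also fails when the nodes change shape.

We avoid both obstructions by writing $R^{\rm s}_t=R_t+h_t$, with $h_t$ differentiable in time. Define the nodal mismatch

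$$z=\frac{D_{\rm s}(R+h)}{D(R)}-1,\qquad Q=\nabla_hz=\frac{\nabla D_{\rm s}(R+h)}{D(R)} .$$

Let $\lambda\,\omega(R)$ be an ordinary space-warp displacement [2]. Any continuous field $\omega$ that treats like-spin electrons symmetrically will do, including zero. Starting from $h_0=0$, we solve

$$\dot h=-2zQ-(h-\lambda\omega).\tag{4}$$

The first term descends the gradient of $z^2$ and is strong only near a node. The second relaxes $h$ toward the ordinary warp. The secondary walker then obeys

$$dR^{\rm s}=V_{\rm s}(R^{\rm s})\,dt+dB+u\,dt,\qquad u=\dot h+V(R)-V_{\rm s}(R^{\rm s}),\tag{5}$$

and we compensate for the extra drift $u$ with

$$\Lambda_t=\exp\Big(-\int_0^tu\cdot dB-\frac12\int_0^t|u|^2dt'\Big).$$

Let $\vartheta$ be the first time at which $|z|\ge\frac12$ or $\Lambda\notin(\frac12,2)$. At that time the secondary walker is *released*: we drop (4) and continue the differential equation in (5) with $u=0$. Its reweighting factor is

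$$W_t=W_0\Lambda_t,\qquad W_0=\min\{2,\ \psi_{\rm s}(R_0)^2/\psi(R_0)^2\},$$

so that $0\le W_t\le4$. Its DMC weight $w^{\rm s}_T$ is defined as in (1), from $E_L^{\rm s}(R^{\rm s}_t)$.

The method needs no Jacobian. The primary walk is unchanged and can serve any number of geometries.

*Correlated sampling in diffusion Monte Carlo.* Fix $p$ with $2<p<\min(3,2+\epsilon)$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) The method is exact. With $f_{\rm s}=\min(2\psi^2,\psi_{\rm s}^2)/|\psi_{\rm s}|$,*

$$\mathbb E[W_Tw_T^{\rm s}]=\int f_{\rm s}\,e^{-TH_{\rm s}}|\psi_{\rm s}|\,dR=c_{\rm s}e^{-E_{\rm s}T}\,[1+O(e^{-\gamma_{\rm s}T})],\tag{6}$$

*where $c_{\rm s}>0$ and $\gamma_{\rm s}>0$.*

*(b) For every $T$ and $2\le r<p$, there is a constant $C_T$ such that*

$$\|W_T-1\|_r+\|W_Tw^{\rm s}_T-w_T\|_r\le C_T|\lambda| .\tag{7}$$

From $M$ independent pairs of walkers, form $\hat Z_{\rm s}(T)=\sum W_Tw^{\rm s}_T/\sum W_T$ and $\hat Z(T)=\sum w_T/M$. Estimate each energy by $\ln[\hat Z(T)/\hat Z(T+1)]$ or its secondary counterpart. By (6), the only systematic error as $M\to\infty$ is the exponentially small projection error.

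The linearized fluctuation of $\ln(\hat Z_{\rm s}/\hat Z)$ is the sample mean of

$$\frac{Ww^{\rm s}}{\mathbb E[Ww^{\rm s}]}-\frac{W}{\mathbb E W}-\frac{w}{\mathbb Ew}+1 .$$

By (7), the energy difference therefore has asymptotic variance at most $C_T\lambda^2/M$. The variance is zero if both local energies are constant.

*Proof of (a).* The local martingale $\Lambda$ stays in $[\frac12,2]$, so it is a martingale. By Girsanov's theorem, $B+\int u\,dt$ is a Brownian motion under the measure weighted by $\Lambda_T$, given $R_0$. By (5) and uniqueness for locally smooth drifts, $R^{\rm s}$ is then the true secondary walk. In particular, it avoids its nodes and coalescences under either measure.

The factor $W_0$ changes the initial density to $f_{\rm s}|\psi_{\rm s}|$, and (3) gives the first equality. On the torus $H_{\rm s}$ has discrete spectrum, and its lowest eigenspace has an orthonormal basis of nonnegative functions. Both $f_{\rm s}$ and $|\psi_{\rm s}|$ are positive almost everywhere off the secondary nodes, which gives the second equality. ∎

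Part (b) rests on the following estimate. For later use, we allow any deterministic initial displacement with $|h_0|\le|\lambda|$. Put

$$\delta=(\lambda^2+|h|^2)^{1/2},\qquad a=\delta/|D(R)|,\qquad b=|z|\,|A(R)| .$$

Let $\vartheta^*$ be the smaller of $\vartheta$ and the time at which $\int a^2dt$ reaches 1.

**Lemma 2.** *We have $\mathbb P(\vartheta^*\le T)\le C_T|\lambda|^p$ and*

$$\Big\|\mathbf 1_{\vartheta^*>T}\Big(|\Lambda_T-1|+\int_0^T|E^{\rm s}_L-E_L|\,dt\Big)\Big\|_p\le C_T|\lambda| .$$

*Proof.* Time integrals and suprema run up to $\min(\vartheta^*,T)$ unless other limits are shown. Constants may depend on $T$. To justify the absorption of terms below, first stop on leaving a compact subset of $\Omega$, and then let that subset grow.

Smoothness of $D_\lambda$ shows that each of

$$\delta,\quad|z|,\quad|Q-A|,\quad\delta|Q|,\quad|\nabla^2D_{\rm s}(R^{\rm s})-\nabla^2D(R)|/|D(R)|$$

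is at most $Ca$. With $\eta=\partial_\lambda D/D$, Taylor's theorem gives

$$h\cdot Q=z-\lambda\eta+O(\delta a).\tag{8}$$

(i) *The displacement stays small.* By (4), (8) and $|\eta|\le Kg$,

$$\frac{d\delta^2}{dt}=-4z^2+4z[\lambda\eta+O(\delta a)]-2|h|^2+2\lambda h\cdot\omega\le C\lambda^2g^2+Ca^2\delta^2 .$$

Since $\int a^2dt\le1$, Gronwall's inequality gives

$$\delta^2\le C\lambda^2\Gamma,\qquad \Gamma=1+\int_0^Tg^2dt.\tag{9}$$

Now $\Gamma$ has all moments, and $\mathbb E|D(R_t)|^{-2-\epsilon}\le C$ by stationarity and (A1). Hölder's inequality yields

$$\mathbb E\Big[a_0^p+\int a^pdt\Big]\le C|\lambda|^p.\tag{10}$$

(ii) *The mismatch stays small.* Put $\rho=1+z$, which lies in $[\frac12,\frac32]$ before release. Itô's formula gives $dz=\sigma\cdot dB+m\,dt$, where

$$\sigma=(Q-A)-zA,\qquad m=Q\cdot\dot h+\sigma\cdot\nabla J+\frac{\nabla^2D_{\rm s}-\rho\nabla^2D}{2D}.$$

The terms in $|A|^2$ from the drift and from the Laplacian have canceled.

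By (A2), the last two terms of $m$ are $O(a+b)$. By (4), $Q\cdot\dot h=-2z|Q|^2+O(a)$. Both $z^2|Q|^2$ and $|\sigma|^2$ equal $b^2+O(a^2+ab)$. Since $|z|\le Ca$, we obtain for $2\le k\le3$

$$zm+\tfrac{k-1}{2}|\sigma|^2\le-b^2+C(a^2+ab)\le-\tfrac12b^2+Ca^2,$$

and hence

$$d|z|^k\le k|z|^{k-2}\big[(Ca^2-\tfrac12b^2)\,dt+z\,\sigma\cdot dB\big].\tag{11}$$

Take $k=p$. The expectation of (11), with (10) and $|z|\le Ca$, gives

$$\mathbb E\int|z|^{p-2}(a^2+b^2)\,dt\le C|\lambda|^p .$$

The Burkholder-Davis-Gundy (BDG) and Cauchy-Schwarz inequalities then give

$$\mathbb E\sup|z|^p\le C|\lambda|^p+C|\lambda|^{p/2}(\mathbb E\sup|z|^p)^{1/2},$$

so $\|\sup|z|\|_p\le C|\lambda|$.

Next take $k=2$ and write $I=\int(a^2+b^2)\,dt$. The same inequalities give

$$\|I\|_{p/2}\le C\lambda^2+C\,\|\sup|z|\|_p\,\|I\|_{p/2}^{1/2},$$

so $\|I\|_{p/2}\le C\lambda^2$.

(iii) *The weights stay close.* We have $A_{\rm s}-A=\sigma/\rho$ and

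$$\frac{\nabla^2D_{\rm s}}{D_{\rm s}}-\frac{\nabla^2D}{D}=\frac{\nabla^2D_{\rm s}-\rho\nabla^2D}{\rho D}.$$

Both are $O(a+b)$, and so is $\dot h$. Assumption (A3) therefore implies

$$|u|\le C(a+b+\delta g),\qquad|E^{\rm s}_L-E_L|\le C[a+b+\delta(g^2+q_{\rm s}^2)].\tag{12}$$

By (9) and (ii), $\|\int|u|^2dt\|_{p/2}\le C\lambda^2$. Since $\Lambda\le2$, BDG gives $\|\sup|\Lambda-1|\|_p\le C|\lambda|$. Markov's inequality, applied to the three events that define $\vartheta^*$, proves the first claim.

On the event $\vartheta>0$ we have $\psi(R_0)^2\le C\psi_{\rm s}(R_0^{\rm s})^2$, and always $\Lambda\ge\frac12$. By the Girsanov argument above, the law of $R^{\rm s}$ on this event is at most $C$ times that of the stationary secondary walk. Lemma 1 then bounds all moments of $\int_0^Tq_{\rm s}^2dt$ and of $w_T^{\rm s}$ on this event. The second claim follows from (9), (12) and (ii). ∎

*Proof of Theorem 1(b).* We have $|W_0-1|\le Ca_0$. On $\{\vartheta^*>T\}$, use $|W-1|\le2|W_0-1|+|\Lambda-1|$ and

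$$|Ww^{\rm s}-w|\le|W-1|\,w+4\max(w,w^{\rm s})\int_0^T|E_L^{\rm s}-E_L|\,dt .$$

The weights have all moments there, so Lemma 2, (10) and Hölder's inequality give the bound on this event.

For the complementary event, note that $\mathbb E[(Ww^{\rm s})^k]\le4^{k-1}\mathbb E[W(w^{\rm s})^k]\le C_{k,T}$ for every $k\ge1$, by the proof of (a) and Lemma 1. Hölder's inequality bounds the contribution of this event to the $L^r$ norms by $C_T\,\mathbb P(\vartheta^*\le T)^{1/p}\le C_T|\lambda|$. ∎

*Forces.* As $\lambda\to0$ the release disappears, and $h/\lambda$ tends to the solution of

$$\dot Y=-2(\eta+A\cdot Y)A-(Y-\omega),\qquad Y_0=0.\tag{13}$$

With $\partial=\partial_\lambda+Y\cdot\nabla$, define

$$S_T=\partial_\lambda\ln\psi^2(R_0)-\int_0^T(\dot Y-\partial V)\cdot dB-\int_0^T\partial E_L\,dt .\tag{14}$$

Let $\langle F\rangle_T=\mathbb E[w_TF]/\mathbb E[w_T]$. This is the path distribution sampled by reptation [13] and represented by the ancestral lines of a large branching population. Let $Z_\lambda(T)=\int|\psi_\lambda|e^{-TH_\lambda}|\psi_\lambda|\,dR$. We first show that

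$$\partial_\lambda\ln Z_\lambda(T)=\langle S_T\rangle_T.\tag{15}$$

Up to time $T$, each primary path lies in a compact subset of $\Omega$. Smooth dependence of (4) on $\lambda$ gives $h/\lambda\to Y$ and $u/\lambda\to\dot Y-\partial V$, uniformly in time. Thus $(W_Tw_T^{\rm s}-w_T)/\lambda\to w_TS_T$ in probability, and by (7) also in $L^2$.

Furthermore, $f_{\rm s}$ differs from $|\psi_{\rm s}|$ only where $|D|$ and $|D_{\rm s}|$ are $O(\lambda)$. By (A1), this set has volume $O(|\lambda|^\epsilon)$. The left side of (6) therefore differs from $Z_\lambda(T)$ by $O(|\lambda|^{1+\epsilon/2})$, which proves (15).

The next result removes the dependence of the constants on $T$. Take $T$ to be an integer and put $X_k=S_{k+1}-S_k$.

**Theorem 2.** *Suppose that (A1)–(A3) hold uniformly when any $\lambda$ in an open interval is taken as the primary geometry. Suppose that, among functions symmetric in like-spin electrons, the fixed-node ground state is nondegenerate, with gap at least $\gamma>0$ and with overlap with $|\psi_\lambda|$ bounded below. Then $E_\lambda$ is differentiable, and*

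$$\Big|\langle X_k\rangle_T+\frac{dE}{d\lambda}\Big|\le C(e^{-ck}+e^{-c(T-k)}),\qquad|{\rm Cov}_T(X_k,X_l)|\le Ce^{-c|k-l|},\tag{16}$$

*with $C$ and $c>0$ independent of $T$. In particular, $S_T/T$ estimates the force $-dE/d\lambda$ with bias and variance $O(1/T)$. Discarding the ends of the path makes the bias exponentially small.*

*Proof.* Let $\mathcal G_tf(R)=\mathbb E_R[e^{Et}w_tf(R_t)]$. This self-adjoint contraction on $L^2(\psi^2)$ is unitarily equivalent to $e^{-t(H-E)}$. Put $\chi_t=\mathcal G_t1$.

For a functional $F$ of the path on a window of length $\ell$, with margins $s$ and $s'$ to the two ends of $[0,T]$,

$$\langle F\rangle_T=\frac{\mathbb E[\chi_s(R_0)\,e^{E\ell}w_\ell\,F\,\chi_{s'}(R_\ell)]}{\mathbb E\,\chi_T(R_0)} .\tag{17}$$

The denominator lies between the squared overlap and 1.

(i) *All norms of $\chi_t$ are bounded uniformly in time.* By (2), the $H^1$ norm of $Df$ is at most $C(\|\nabla f\|_2+\|f\|_2)$. With Lebesgue norms and $\nu=\epsilon/(1+\epsilon)$, the Sobolev and Hölder inequalities give, for any $\theta>0$,

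$$\|Df\|_{L^2}\le\theta\|Df\|_{H^1}+C_\theta\|Df\|_{L^\nu},\qquad\|Df\|_{L^\nu}\le\|D^2f\|_{L^1}\|1/D\|_{L^\epsilon}.$$

Hence $\|f\|_2^2\le\theta\|\nabla f\|_2^2+C_\theta\|f\|_1^2$ for any $\theta>0$.

For $f=\chi_t^{n/2}$ with $n\ge2$, this inequality, (2) and $|E_L-E|\le Cg$ give

$$\frac{d}{dt}\|f\|_2^2\le-\|\nabla f\|_2^2+Cn\|g^{1/2}f\|_2^2\le-\|f\|_2^2+C_n\|f\|_1^2 .$$

The calculation is done on smooth subdomains with Dirichlet conditions, followed by monotone convergence. Starting from $\|\chi_t\|_2\le1$ and doubling $n$, we obtain $\sup_t\|\chi_t\|_n\le C_n$ for every $n$.

By (17) and Hölder's inequality, every functional on a window of length at most 1 therefore satisfies

$$\langle|F|^r\rangle_T^{1/r}\le C\|F\|_{r'}\qquad(1\le r<r').\tag{18}$$

(ii) *The memory is short.* Equation (13) gives $d|Y|^2/dt\le Cg^2-|Y|^2$, and so

$$|Y_t|^2\le C\int_0^te^{-(t-t')}g^2dt' .$$

Split the integral into unit windows and apply (18) and Lemma 1. All moments of $Y_t$ under $\langle\cdot\rangle_T$ are then bounded uniformly in $t$ and $T$.

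Since (13) is affine in $Y$, we can write $X_k=\alpha_k+\beta_k\cdot Y_k$, where $\alpha_k$ and $\beta_k$ depend only on the path during $[k,k+1]$. Apply Lemma 2 with $T=1$ and $h_0=\lambda y$, $|y|\le1$, and let $\lambda\to0$. Fatou's lemma gives $\|\alpha_k\|_p+\|\beta_k\|_p\le C$. By (18) and Hölder's inequality, $\langle X_k^2\rangle_T\le C$.

Let $X_{k,j}$ be $X_k$ computed with $Y$ restarted from zero at time $k-j$. The homogeneous part of (13) is $\dot Y=-(1+2AA^{\mathsf T})Y$, so solutions approach each other at least as fast as $e^{-t}$. Consequently, wherever the window is placed,

$$\langle X_{k,j}^2\rangle_T\le C,\qquad\langle(X_k-X_{k,j})^2\rangle_T\le Ce^{-2j}.\tag{19}$$

(iii) *Distant windows decorrelate.* Let $F$ be an exchange-symmetric window functional with $\langle F^2\rangle_T\le C$ for all margins. Define $\varphi(R)=\mathbb E_R[e^{E\ell}w_\ell F\chi_{s'}(R_\ell)]$. The conditional Cauchy-Schwarz inequality gives

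$$\|\varphi\|_2^2\le\mathbb E[\chi_{\ell+s'}(R_0)\,e^{E\ell}w_\ell F^2\chi_{s'}(R_\ell)]\le C,$$

where the last step is (17) with left margin $\ell+s'$. By reversibility, the same bound holds for the function obtained by conditioning on the right end of the window.

On symmetric functions, $\mathcal G_t$ equals a rank-one projector up to an error $e^{-\gamma t}$ in norm. Using this in (17) shows that $\langle F\rangle_T$ is within $C(e^{-\gamma s}+e^{-\gamma s'})$ of its limit for infinite margins.

For two such functionals separated by a time $t$, insert $\mathcal G_t$ across the separation in $\langle FF'\rangle_T$, $\langle F\rangle_T$, $\langle F'\rangle_T$ and the denominator. The rank-one terms cancel in the covariance, which is thus $O(e^{-\gamma t})$.

(iv) *Conclusion.* For $l>k$, apply (iii) to $X_k=X_{k,k}$ and $X_{l,j}$ with $j=\lfloor(l-k-1)/2\rfloor$. Together with (19), this proves the covariance bound.

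By (19), the infinite-margin means of $X_{k,j}$ converge, at rate $e^{-j}$, to a number $\mu(\lambda)$. Choosing $j=\lfloor k/2\rfloor$ gives the first bound in (16) with $\mu$ in place of $-dE/d\lambda$. The initial term of (14) has a bounded second moment, by (A1) and (18).

Equation (15) now gives $\partial_\lambda[T^{-1}\ln Z_\lambda(T)]=\mu(\lambda)+O(1/T)$, uniformly in $\lambda$. Also, $T^{-1}\ln Z_\lambda(T)\to-E_\lambda$. Uniform convergence of the derivatives implies that $E_\lambda$ is differentiable and that $\mu=-dE/d\lambda$. ∎

*Trial wave functions.* Assumption (A3) holds for the Ewald potential and for one- and two-body Jastrow terms of the form (smooth) $+\ |x|\times$(smooth) near each coalescence $x=0$. This follows from

$$\Big|\frac{x'}{|x'|}-\frac{x}{|x|}\Big|\le\frac{2|x'-x|}{|x|},\qquad\Big|\frac1{|x'|}-\frac1{|x|}\Big|\le\frac{|x'-x|}{|x||x'|}.$$

If $\nabla D\ne0$ on the nodes, (A1) and (A2) hold for any smooth $D_\lambda$ by compactness. Fermion nodes usually do have singular points, for example where the spin-up and spin-down determinants vanish together.

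Suppose then that $D_\lambda$ is a product of determinants of eigenfunctions of $-\frac12\nabla^2+v_{{\rm eff},\lambda}$, with a bounded local potential. In that case

$$\nabla^2D_\lambda=2\sum_i[v_{{\rm eff},\lambda}(r_i)-\varepsilon_i]\,D_\lambda,$$

where the $\varepsilon_i$ are the orbital energies. This gives the first part of (A2). The remaining conditions follow from analyticity, by a real version of an argument from equisingularity theory [14].

**Proposition.** *Let $D_\lambda(R)$ be real analytic in $(\lambda,R)$ for $\lambda$ near a compact interval, with no $D_\lambda$ identically zero. Outside a finite set of geometries, (A1) and the second part of (A2) hold, uniformly on compact subintervals.*

*Proof.* By Weierstrass preparation, $D_\lambda$ is locally a nonvanishing factor times a monic polynomial in one suitably chosen electronic coordinate. If its degree is $n$, then $|D_\lambda|^{-\epsilon}$ is integrable in that coordinate for $n\epsilon<1$, uniformly in the other variables. Compactness gives (A1).

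We use the following facts about globally subanalytic sets and functions [15,16].

- A subset of the line is a finite union of points and intervals, and a function of one variable is piecewise continuous.
- A family of nonempty sets admits a subanalytic selection.
- For a bounded function $F(\lambda,t)$, defined for $\lambda$ in an interval and small $t>0$, there are an integer $n\ge1$ and a subinterval on which $F(\lambda,t^n)$ extends analytically across $t=0$.

Let $K(\lambda)$ be the best constant in the second part of (A2). By the first fact, it suffices to show that $K$ cannot be infinite throughout an interval. If it were, we could select points $R(\lambda,t)$, analytic across $t=0$ on a subinterval, at which

$$|D_\lambda|+|\nabla D_\lambda|<t^n|\partial_\lambda D_\lambda|\qquad(t>0).$$

Near $(\lambda_0,0)$ for generic $\lambda_0$, the analytic function $F(\lambda,t)=D_\lambda(R(\lambda,t))$ is either zero or a power of $t$ times a nonvanishing factor. In both cases $|\partial_\lambda F|\le C|F|$. The chain rule gives

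$$|\partial_\lambda D_\lambda|\le|\partial_\lambda F|+|\partial_\lambda R|\,|\nabla D_\lambda|\le C(|D_\lambda|+|\nabla D_\lambda|)<Ct^n|\partial_\lambda D_\lambda|,$$

which is impossible for small $t$. ∎

*Results and conclusions.* Giving the space warp a memory makes correlated sampling in fixed-node DMC exact, with reweighting factors between 0 and 4. The variance of an energy difference is $O(\lambda^2)$. Under the gap and overlap conditions of Theorem 2, the statistical error of the force falls as $T^{-1/2}$, with no nodal cutoff to extrapolate. For Slater-Jastrow functions built from analytic local mean-field orbitals, (A1)–(A3) hold at all but finitely many geometries along any analytic displacement.

The variance bounds concern the continuous-time process, local potentials and a periodic cell. At finite $\tau$, shifting the Gaussian increment $\Delta B$ by $u\tau$ and reweighting by $\exp(-u\cdot\Delta B-|u|^2\tau/2)$ still reproduces the discretized secondary walk exactly, but we have not proved variance bounds for that scheme. Nor have we analyzed population control or the dependence of the constants on $N$. No simulations were performed, so the practical efficiency relative to Refs. [1,7] remains to be measured.

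---

[1] C. Filippi and C. J. Umrigar, Phys. Rev. B **61**, R16291 (2000).

[2] C. J. Umrigar, Int. J. Quantum Chem. Symp. **23**, 217 (1989).

[3] S. De Palo, S. Moroni, and S. Baroni, arXiv:cond-mat/0111486.

[4] S. Moroni, S. Saccani, and C. Filippi, J. Chem. Theory Comput. **10**, 4823 (2014).

[5] R. Assaraf, M. Caffarel, and A. C. Kollias, Phys. Rev. Lett. **106**, 150601 (2011).

[6] M. Rousset, arXiv:1301.6488.

[7] J. van Rhijn, C. Filippi, S. De Palo, and S. Moroni, J. Chem. Theory Comput. **18**, 118 (2022); arXiv:2105.09218.

[8] D. Linteau, S. Moroni, G. Carleo, and M. Holzmann, arXiv:2603.14521.

[9] M. Arnaudon, A. Thalmaier, and F.-Y. Wang, Bull. Sci. Math. **130**, 223 (2006).

[10] W. Fang and M. B. Giles, arXiv:2005.12160; A. Ni, arXiv:2503.00718.

[11] M. Fukushima, Y. Oshima, and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes* (de Gruyter, Berlin, 2011).

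[12] E. Cancès, B. Jourdain, and T. Lelièvre, Math. Models Methods Appl. Sci. **16**, 1403 (2006).

[13] S. Baroni and S. Moroni, Phys. Rev. Lett. **82**, 4745 (1999).

[14] B. Teissier, Astérisque **7–8**, 285 (1973).

[15] L. van den Dries and C. Miller, Duke Math. J. **84**, 497 (1996).

[16] W. Pawłucki, Bull. Polish Acad. Sci. Math. **32**, 555 (1984).
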